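\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Fractional harmonic maps of prescribed degree]{Multiplicity of fractional harmonic maps of prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $s\in(0,1)$ and $n\geq2$ we show that each homotopy class of self-maps of the round sphere $\Sp^n$ contains a smooth critical point of the energy
\[
\iint\frac{|u(x)-u(x')|^2}{|x-x'|^{n+2s}}\,dx\,dx',
\]
and that each nontrivial class contains infinitely many, with different energies.

In particular, the unit ball of $\R^{n+1}$ has free boundary harmonic self-maps of every degree.
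\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\Sp^n\subset\R^{n+1}$ be the unit sphere and let $s\in(0,1)$. The existence problem for fractional harmonic maps asks whether a given homotopy class of maps $u:\Sp^n\to\Sp^m$ contains a smooth critical point of the energy
\[
\E(u):=\frac12\iint|u(x)-u(x')|^2K(x,x')\,dx\,dx',\qquad K(x,x'):=\frac{c_{n,s}}{|x-x'|^{n+2s}},
\]
where $c_{n,s}$ is the normalizing constant of the fractional Laplacian of $\R^n$. Such a map is called \emph{$s$-harmonic}. Equivalently, it solves
\begin{equation}\label{eq:H}
Lu=e(u)u,\qquad u\in\mathcal C^\infty(\Sp^n,\Sp^m),\tag{$\mathcal H_s$}
\end{equation}
where
\begin{align*}
Lu(x)&:=\mathrm{p.v.}\int(u(x)-u(x'))K(x,x')\,dx',\\
e(u)(x)&:=\frac12\int|u(x)-u(x')|^2K(x,x')\,dx'.
\end{align*}
If $s=\frac12$, Poisson's formula shows that $L$ is the Dirichlet-to-Neumann operator of the unit ball $\mathbb B^{n+1}$. Then \eqref{eq:H} says that the harmonic extension of $u$ meets the target sphere orthogonally, i.e., that it is a \emph{free boundary harmonic map}.

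For the Dirichlet energy, which corresponds to $s=1$, this is a classical problem; see \cite{el,y}. Smith \cite{sm} found harmonic self-maps of $\Sp^n$ of every degree for $n\leq7$. Bizo\'n and Chmaj \cite{bc} found infinite families accumulating at a singular map, and Corlette and Wald \cite{cw} explained them by the infinite Morse index of that map. Self-maps of all degrees in all dimensions were obtained only recently, by Zhang \cite{z} and in \cite{x}.

Half-harmonic maps were introduced by Da Lio and Rivi\`ere \cite{dr}, and a partial regularity theory for $s$-harmonic maps was developed in \cite{msi,mp,mps}. Less is known about existence. If $n=m=1$, the maps $z\mapsto z^d$ are $s$-harmonic for every $s$, and the half-harmonic maps are the finite Blaschke products and their conjugates \cite{bmrs,msi}. Minimization in homotopy classes has been studied for the conformally invariant $W^{s,n/s}$-energies \cite{ms,mms}, but these agree with $\E$ only if $n=2s=1$. For $n\geq2$ the problem is supercritical: concentrating a map at a point shows that the infimum of $\E$ is zero in every homotopy class. Maps whose components are spherical harmonics of one degree, called \emph{eigenmaps}, solve \eqref{eq:H}. Apart from the degrees which they realize, the existence problem for self-maps has remained open, as far as we know, for all $n\geq2$ and $s\in(0,1)$. Our main result settles it.

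\begin{theorem}\label{thm:main1}
Let $n\geq2$ and $s\in(0,1)$. For every $d\in\mathbb Z$ there is a smooth $s$-harmonic map $\Sp^n\to\Sp^n$ of degree $d$. If $d\neq0$ there are infinitely many, with pairwise different energies.
\end{theorem}

For $n=2$ this differs from the local case, where all harmonic maps of degree $d$ have the same energy. Taking $s=\frac12$ we obtain higher dimensional counterparts of the Blaschke products.

\begin{corollary}\label{cor:ball}
For every $n\geq2$ and $d\neq0$ there are infinitely many free boundary harmonic maps $\mathbb B^{n+1}\to\mathbb B^{n+1}$ of degree $d$, smooth up to the boundary, with pairwise different Dirichlet energies.
\end{corollary}

The construction also applies to spheres of different dimensions. Let $n,m\geq2$ and let $\varphi:\Sp^{n-2}\to\Sp^{m-2}$ be the restriction of a homogeneous harmonic polynomial map of positive degree, again denoted by $\varphi$. An example is the identity, including that of $\Sp^0$. We write the points of $\Sp^n$ as $(z,y)\in\mathbb C\times\R^{n-1}$ and, for $d\geq1$, we set
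\[
f_d(z,y):=\frac{(z^d,\varphi(y))}{|(z^d,\varphi(y))|},\qquad V(z,y):=\Big(\frac{z^d}{|z|^d},0\Big).
\]
The homotopy class of $f_d$ is $d$ times that of the double suspension of $\varphi$. The vortex $V$ is singular on $\Sigma:=\{z=0\}$, but its energy is finite because $s<1$.

\begin{theorem}\label{thm:main2}
For every $s\in(0,1)$ and $d\geq1$ there is a sequence of smooth $s$-harmonic maps $u_k:\Sp^n\to\Sp^m$, homotopic to $f_d$, such that
\[
\E(u_k)<\E(V)\qquad\text{and}\qquad u_k\to V\ \text{ strongly in }H^s(\Sp^n).
\]
\end{theorem}

The Hopf maps are admissible choices for $\varphi$, and lead to the following result.

\begin{corollary}\label{cor:hopf}
For every $s\in(0,1)$, each class in $\pi_5(\Sp^4)\cong\mathbb Z_2$, $\pi_9(\Sp^6)\cong\mathbb Z_{24}$ and $\pi_{17}(\Sp^{10})\cong\mathbb Z_{240}$ contains infinitely many smooth $s$-harmonic maps.
\end{corollary}

We do not treat arbitrary classes in $\pi_n(\Sp^m)$ for $n>m$.

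These results are derived in Section \ref{sec:main} from a compactness theorem and a variational principle. The variational principle is proved in Section \ref{sec:vp}. It follows the scheme of Zhang \cite{z}: one penalizes the constraint, minimizes over the components which have a sign, and applies an even min-max to the remaining one. The use of the Morse index to exclude a singularity is also taken from \cite{z}. Our reference map, however, is different (its Dirichlet energy is infinite), and the tools on which the regularity proof of \cite{z} rests, namely, the Bochner inequality, logarithmic cut-offs and first integrals of ordinary differential equations, are not available for \eqref{eq:H} with general $s$. Instead, we obtain uniform bounds for the penalized problems in Section \ref{sec:compactness}, by means of three rigidity results which are proved in Section \ref{sec:entire}.

\section{Proof of the main results}\label{sec:main}

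From now on $n,m,s,d$ and $\varphi$ are fixed, and so are two exponents
\[
s<\sigma<\alpha<\min\{1,2s\}.
\]
We write $\delta w:=w(x)-w(x')$, and $\E(\cdot,\cdot)$ for the bilinear form of $\E$. On $\R^N$ the same formulas, with the kernel $c_{N,s}|x-x'|^{-N-2s}$, define a form $\E_N$, a density $e$, and the operator $L=(-\Delta)^s$. For smooth bounded $w$,
\begin{equation}\label{eq:product}
\tfrac12L|w|^2=w\cdot Lw-e(w).
\end{equation}

On $\Sp^n$ the operator $L$ acts as a scalar on the spherical harmonics of each degree, and $L+\kappa$ is the conformal fractional Laplacian, where $\kappa:=\Gamma(\frac n2+s)/\Gamma(\frac n2-s)$. Thus, if $\pi:\R^n\to\Sp^n$ is an inverse stereographic projection with conformal factor $\omega(\xi):=(1+|\xi|^2/4)^{-1}$, then
\begin{equation}\label{eq:conformal}
(-\Delta)^s\big(\omega^{\frac{n-2s}2}\,w\circ\pi\big)=\omega^{\frac{n+2s}2}\,(Lw+\kappa w)\circ\pi;
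\end{equation}
see, e.g., \cite{jlx}. We need the following well known estimates. H\"older spaces on $\R^N$ are understood with global norms.

\begin{lemma}\label{lem:linear}
Let $M$ be $\Sp^n$ or $\R^N$, and let $w\in L^\infty(M)$ satisfy $Lw=f$ in the sense of distributions.
\begin{enumerate}
\item[(a)] If $f$ is bounded in a ball $B_{2\rho}$, $\rho\leq1$, then
\[
\rho^\alpha[w]_{\mathcal C^\alpha(B_\rho)}\leq C\big(\|w\|_\infty+\rho^{2s}\|f\|_{L^\infty(B_{2\rho})}\big).
\]
\item[(b)] If $f\in\mathcal C^\beta(M)$, $\beta>0$, then $w\in\mathcal C^{\beta'}(M)$ for every $\beta'<\beta+2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\R^N$ see \cite[Section 2]{si} and \cite[Section 2]{rs}. For $\Sp^n$ use \eqref{eq:conformal}.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $|w|=1$ and $Lw=pw$ on $M$ with $p\in L^\infty(M)$, then $p=e(w)$, and $w$ and $p$ are smooth with bounded derivatives.
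\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear}, $w\in\mathcal C^\alpha(M)$. As $\alpha>s$, we may test the equation with $\phi w$, $\phi\in\mathcal C_c^\infty$, and this gives $p=e(w)$. The bilinear map associated with $e$ is bounded from $\mathcal C^\sigma\times\mathcal C^\sigma$ to $L^\infty$ and commutes with isometries. Taking derivatives and differences along rotations, or translations, we see that it is bounded from $\mathcal C^{\beta+\sigma}\times\mathcal C^{\beta+\sigma}$ to $\mathcal C^\beta$ if $\beta>0$ and $\beta,\beta+\sigma\notin\mathbb N$. Since $\sigma<2s$, the result follows by iterating Lemma \ref{lem:linear}(b).
\end{proof}

Set $r:=|z|$. A function on $\Sp^n$ is \emph{radial} if it depends only on $r$, i.e., if it is invariant under $G:=SO(2)\times O(n-1)$. We denote the $G$-average of a function $h$ by $\overline h$. Let $Y(z,y):=(0,\varphi(y/|y|))$, and consider the closed subspaces
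\[
X_1:=\{aV\in H^s:a\text{ radial}\},\qquad X_2:=\{bY\in H^s:b\text{ radial}\},\qquad X:=X_1\oplus X_2
\]
of $H^s(\Sp^n,\R^{m+1})$. Their elements have mean zero, so $\E$ is a Hilbert scalar product on $X$. The maps $|z|^{2j}(z^d,0)$ and $|y|^{2j}(0,\varphi(y))$, $0\leq j\leq l$, span a space which is invariant under the Laplacian of $\Sp^n$. Hence, the $L^2$-orthogonal projection
\[
\Pi\Phi:=\overline{\Phi\cdot V}\,V+\overline{\Phi\cdot Y}\,Y
\]
commutes with the Laplacian and with $L$. In particular, it preserves smoothness, and smooth maps are dense in $X$.

Fix a smooth convex function $W:\R\to[0,\infty)$ with $W=0$ on $[1,\infty)$ and $W'<0$ on $(-\infty,1)$. By convexity,
\begin{equation}\label{eq:W}
W(t)\leq-W'(t)(1-t).
\end{equation}
Let $F:=(z^d,0)=r^dV$ and $\ve_0:=\frac12|\Sp^n|\min K$. For $\ve\in(0,\ve_0)$ we define
\[
J_\ve(U):=\E(U)+\frac1\ve\int W(|U|^2)-2\ve\int F\cdot U,\qquad U\in X.
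\]
The function $U\mapsto W(|U|^2)$ is smooth with compact support, and $X$ is compactly embedded in $L^q$ for some $q>2$. So $J_\ve$ is coercive and of class $\mathcal C^2$, and its Hessian is a compact perturbation of $2\E$. As $\Pi$ commutes with $L$, its critical points solve
\begin{equation}\label{eq:penalized}
LU=pU+\ve F,\qquad p:=-\ve^{-1}W'(|U|^2)\geq0,
\end{equation}
and they are smooth by Lemma \ref{lem:linear}. The function $p$ is radial, and
\begin{equation}\label{eq:hessian}
\tfrac12J_\ve''(U)[\Phi,\Phi]=\E(\Phi)-\int p|\Phi|^2+\frac2\ve\int W''(|U|^2)(U\cdot\Phi)^2.
\end{equation}

\begin{definition}
A critical point $U=aV+bY$ of $J_\ve$ is called positive if $a\geq0$. Its index is the Morse index of $J_\ve''(U)$ on $X$.
\end{definition}

No sign condition is imposed on $b$. The next two theorems are proved in Sections \ref{sec:compactness} and \ref{sec:vp}.

\begin{theorem}[Compactness]\label{thm:compactness}
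Let $\ve_j\to0$ and let $U_j$ be positive critical points of $J_{\ve_j}$ with uniformly bounded indices, such that $\liminf\int F\cdot U_j>0$. Then a subsequence converges, uniformly and in $H^s$, to a smooth $s$-harmonic map $aV+bY$ with $a>0$ on $\Sp^n\smallsetminus\Sigma$.
\end{theorem}

\begin{theorem}[Critical points of bounded index]\label{thm:vp}
For every $k\in\mathbb N$ there exist $\gamma_k,\bar\ve_k>0$ such that, if $\ve\in(0,\bar\ve_k)$, then $J_\ve$ has a positive critical point $U_{k,\ve}$ of index at most $k-1$ with $J_\ve(U_{k,\ve})\leq\E(V)-\gamma_k$. Moreover,
\[
\lim_{k\to\infty}\ \sup_{\ve\in(0,\bar\ve_k)}\|U_{k,\ve}-V\|_{L^2}=0.
\]
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main2}}]
If $k$ is large, then $\int F\cdot U_{k,\ve}\geq\frac12\int r^d$ for all $\ve<\bar\ve_k$. Keeping $k$ fixed and letting $\ve\to0$ along a sequence, Theorem \ref{thm:compactness} yields a smooth $s$-harmonic map $u_k=aV+bY$ with $\E(u_k)\leq\E(V)-\gamma_k$. These maps converge to $V$ in $L^2$, hence weakly in $X$. The convergence is strong because $\E(u_k)<\E(V)$.

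By continuity, $aV$ vanishes on $\Sigma$, so $b$ is equal to $1$ or to $-1$ there. Replacing $b$ by $-b$ preserves all of the properties above, and we may assume that $u_k=f_d$ on $\Sigma$. Outside $\Sigma$, the $\mathbb C$-components of $u_k$ and $f_d$ are positive multiples of $z^d$. Therefore, $(1-t)u_k+tf_d$ never vanishes for $t\in[0,1]$, and its normalization is a homotopy from $u_k$ to $f_d$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main1} and its corollaries}]
In Theorem \ref{thm:main2} the numbers $\E(u_k)$ tend to $\E(V)$ from strictly below, so infinitely many of them are different. If $\varphi$ is the identity, $f_d$ has degree $d$. A reflection of the target gives the negative degrees, and constant maps have degree zero. This proves Theorem \ref{thm:main1}. For $s=\frac12$, the harmonic extension of a solution $u$ has normal derivative $e(u)u$ and Dirichlet energy $\E(u)$, which gives Corollary \ref{cor:ball}. Finally, the Hopf maps are quadratic eigenmaps whose double suspensions generate the three groups in Corollary \ref{cor:hopf}; see \cite{t}.
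\end{proof}

\section{Rigidity of entire solutions}\label{sec:entire}

Here we study the blow-up limits of \eqref{eq:penalized}. By an \emph{entire solution} we mean a pair $(U,p)$, with $U:\R^N\to\R^{m+1}$, $|U|\leq1$ and $0\leq p\in L^\infty(\R^N)$, such that
\[
(-\Delta)^sU=pU\quad\text{in }\R^N
\]
and
\begin{equation}\label{eq:cases}
\text{either}\quad|U|\equiv1,\qquad\text{or}\quad p=-\lambda W'(|U|^2)\ \text{ for some }\lambda\in(0,\infty).
\end{equation}
By Lemmas \ref{lem:linear} and \ref{lem:smooth}, $U$ and $p$ are smooth with bounded derivatives. We call the solution \emph{trivial} if $p\equiv0$.

The first lemma is the nonlocal form of a classical argument for maps into a hemisphere.

\begin{lemma}\label{lem:hemisphere}
An entire solution such that $\inf U\cdot\nu>0$ for some vector $\nu$ is trivial.
\end{lemma}

\begin{proof}
Set $h:=U\cdot\nu$ and $w:=U/h$. We test the equation for each component $U_i$ with $h\phi$, the equation for $h$ with $U_i\phi$, and subtract. This gives
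\[
\iint\delta w_i\,\delta\phi\,\frac{h(x)h(x')}{|x-x'|^{N+2s}}\,dx\,dx'=0\qquad\forall\phi\in\mathcal C_c^\infty(\R^N).
\]
The kernel is symmetric and comparable to $|x-x'|^{-N-2s}$. For such kernels, bounded solutions satisfy $[w_i]_{\mathcal C^\beta(B_1)}\leq C\|w_i\|_\infty$, where $\beta,C>0$ depend only on $N$, $s$ and the comparison constants \cite{k}. Applying this to $w(R\,\cdot)$ and letting $R\to\infty$, we find that $w$ is constant.

So $f:=|U|=|w|h$ solves $(-\Delta)^sf=pf$ and $f_0:=\inf f>0$. In the second case of \eqref{eq:cases}, a limit of translates of $f$ solves the same semilinear equation and attains the minimum $f_0$. Hence $-\lambda W'(f_0^2)f_0\leq0$, that is, $f_0=1$. Thus $f\equiv1$ in both cases, and $p\equiv0$.
\end{proof}

In the next proof we compare a derivative of $U$ with its modulus. This device comes from the theory of stable nonlocal minimal surfaces and phase transitions \cite{csv,fs}.

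\begin{lemma}\label{lem:line}
An entire solution which depends on only one coordinate and satisfies
\begin{equation}\label{eq:stable}
\int p\phi^2\leq\E_N(\phi)\qquad\forall\phi\in\mathcal C_c^\infty(\R^N)
\end{equation}
is trivial.
\end{lemma}

\begin{proof}
Using test functions $\phi(x_1)\psi(x_2/R,\ldots,x_N/R)$, $R\to\infty$, and Plancherel's theorem, we reduce to the case $N=1$. Then $Q(\phi):=\E_1(\phi)-\int p|\phi|^2$ is nonnegative on Lipschitz functions with compact support.

The derivative $v:=\dot U$ solves $(-\Delta)^sv=pv+\dot pU$. We have $\dot p\,U\cdot v\leq0$, because either $U\cdot v=0$ or $\dot p=-2\lambda W''(|U|^2)\,U\cdot v$. Let $\eta=\eta_R:=\eta_1(\cdot/R)$, where $0\leq\eta_1\leq1$ is smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Since
\[
|\delta(\eta v)|^2=\delta v\cdot\delta(\eta^2v)+v(x)\cdot v(x')\,(\delta\eta)^2,
\]
we obtain
\[
Q(\eta v)\leq\frac{c_{1,s}}2\iint v(x)\cdot v(x')\,H(x,x')\,dx\,dx',\qquad H:=\frac{(\delta\eta)^2}{|x-x'|^{1+2s}}.
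\]
Now $v(x)\cdot v(x')=-\frac12\partial_x\partial_{x'}|\delta U|^2$, and we integrate by parts in both variables. The boundary terms on $|x-x'|=\tau$ are $O(\tau^{2-2s})$, and those at infinity vanish. The function $\partial_x\partial_{x'}H$ is bounded by $CR^{-2}|x-x'|^{-1-2s}$, and is zero unless $x$ or $x'$ lies in $[-2R,2R]$. Therefore,
\[
Q(\eta v)\leq CR^{-2}\int_{-2R}^{2R}e(U)\leq CR^{-1}.
\]
On the other hand,
\[
Q(\eta v)=Q(\eta|v|)+c_{1,s}\iint\eta(x)\eta(x')\frac{|v(x)||v(x')|-v(x)\cdot v(x')}{|x-x'|^{1+2s}}\,dx\,dx'.
\]
Both terms on the right are nonnegative, so both tend to $0$ as $R\to\infty$. From the second one we infer that $v=|v|\nu$ for a constant unit vector $\nu$, and so $\int|v|\leq2$. From the first one and the Cauchy--Schwarz inequality for $Q$ we get
\[
\int|v|\,(-\Delta)^s\phi=\int p|v|\phi\qquad\forall\phi\in\mathcal C_c^\infty(\R).
\]
Taking $\phi=\eta_R$ and letting $R\to\infty$ gives $p|v|=0$. Hence $(-\Delta)^s|v|=0$ and, as $|v|\in L^1$, the Fourier transform shows that $v=0$. So $U$ is constant and $pU=0$. If $U=0$, then $p$ is a positive constant, contradicting \eqref{eq:stable}. Thus $p\equiv0$.
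\end{proof}

Let $V_0(\zeta):=(\zeta^d/|\zeta|^d,0)$, $\zeta\in\mathbb C$. The formula for the Fourier transform of $\zeta^d|\zeta|^{-\beta}$ (see \cite[Chapter III]{st}) gives
\begin{equation}\label{eq:mu}
(-\Delta)^sV_0=\mu|\zeta|^{-2s}V_0,\qquad\mu:=4^s\,g\Big(\frac d2\Big)\,g\Big(\frac d2+1-s\Big),
\end{equation}
where $g(t):=\Gamma(t+s)/\Gamma(t)$.

\begin{lemma}\label{lem:plane}
Let $(U,p)$ be a nontrivial entire solution in $\R^2$ of the form
\[
U(\zeta)=a(|\zeta|)V_0(\zeta)+b(|\zeta|)Y_0,
\]
where $Y_0\in\{0\}\times\Sp^{m-2}$, $a\geq0$ and $p\leq C|\zeta|^{-2s}$. Then there exist $R_i\to\infty$ such that $U(R_i\,\cdot)\to V_0$ locally uniformly in $\R^2\smallsetminus\{0\}$.
\end{lemma}

\begin{proof}
We use the standard monotonicity formula; cf.\ \cite{cc,mps}. Let $\widetilde U(\zeta,t)$ be the Caffarelli--Silvestre extension \cite{cs} of $U$ to $\R^3_+$. It is given by a Poisson integral and satisfies
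\[
\operatorname{div}(t^{1-2s}\nabla\widetilde U)=0,\qquad-\kappa_s\lim_{t\to0}t^{1-2s}\partial_t\widetilde U=pU,
\]
with $\kappa_s>0$. Set $\mathcal W:=0$ in the first case of \eqref{eq:cases} and $\mathcal W:=\lambda W(|U|^2)$ in the second one. Then $\nabla\mathcal W=-2p\,U\cdot\nabla U$ and, by \eqref{eq:W}, $0\leq\mathcal W\leq p(1-|U|^2)$. Let $B_R^+$ be the upper half-ball, $S_R^+$ its spherical boundary and $D_R$ its flat boundary, and define
\[
\Theta(R):=R^{2s-2}\Big(\kappa_s\int_{B_R^+}t^{1-2s}|\nabla\widetilde U|^2+\int_{D_R}\mathcal W\Big).
\]
Multiplying the equation by $(\zeta,t)\cdot\nabla\widetilde U$ and integrating over $B_R^+$, we get
\begin{equation}\label{eq:monotone}
\Theta'(R)=2\kappa_sR^{2s-2}\int_{S_R^+}t^{1-2s}|\partial_\nu\widetilde U|^2+2sR^{2s-3}\int_{D_R}\mathcal W.
\end{equation}
Set $U_R:=U(R\,\cdot)$. For a unit vector $\nu_0$ we have $1-|U|^2\leq2|U-\nu_0|$. So, testing the equation with $\chi^2(\widetilde U-\nu_0)$ for a cut-off function $\chi$, we obtain
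\begin{equation}\label{eq:caccioppoli}
\Theta(R)\leq C\int_{B_2^+}t^{1-2s}|\widetilde U_R-\nu_0|^2+C\int_{D_2}|\zeta|^{-2s}|U_R-\nu_0|.
\end{equation}
In particular, $\Theta$ is bounded.

By Lemma \ref{lem:linear} there exist $R_i\to\infty$ such that $U_{R_i}\to U_\infty$ locally uniformly and $R_i^{2s}p(R_i\,\cdot)\to p_\infty$ locally weakly$^*$ in $\R^2\smallsetminus\{0\}$. There $(-\Delta)^sU_\infty=p_\infty U_\infty$, and $|U_\infty|=1$ because $p\to0$ at infinity. The extensions converge locally smoothly in the open half-space. As $\Theta$ has a finite limit, \eqref{eq:monotone} shows that $\widetilde U_\infty$ is homogeneous of degree zero. Hence $U_\infty=a_\infty V_0+b_\infty Y_0$ with constants $a_\infty\geq0$ and $b_\infty$, and \eqref{eq:mu} yields
\[
p_\infty a_\infty=\mu|\zeta|^{-2s}a_\infty,\qquad p_\infty b_\infty=0.
\]
If $a_\infty=0$, then \eqref{eq:caccioppoli} with $\nu_0=U_\infty$ gives $\Theta(R_i)\to0$. So $\Theta\equiv0$, $U$ is a constant unit vector and $p\equiv0$, which is excluded. Therefore $a_\infty>0$, $b_\infty=0$ and $U_\infty=V_0$.
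\end{proof}

\section{Compactness}\label{sec:compactness}

We begin with the positivity properties of $\E$ on $X_1$. Set $e_*:=e(V)$. Since $|\delta V|\leq C\min\{1,|x-x'|/r(x)\}$, we have
\[
e_*\leq Cr^{-2s}.
\]
So $V\in X_1$ and, by symmetry, $LV=e_*V$ outside $\Sigma$. The fractional Hardy inequality in $\R^2$, applied in the directions normal to $\Sigma$, gives $\int e_*h^2\leq C\|h\|_{H^s}^2$. It follows that multiplication by $(z/|z|)^{\pm d}$ is bounded on $H^s$. Thus, $aV\in X_1$ if and only if $a$ is a radial function in $H^s$.

Write $z=re^{i\theta}$. Then
\[
|\delta(aV)|^2=(\delta a)^2\cos d(\theta-\theta')+\big(a(x)^2+a(x')^2\big)\big(1-\cos d(\theta-\theta')\big).
\]
Averaging in $\theta'$ and polarizing we obtain, for radial $a,h\in H^s$,
\begin{equation}\label{eq:form}
\E(aV,hV)=\frac12\iint\delta a\,\delta h\,K_d(x,x')\,dx\,dx'+\int e_*ah,
\end{equation}
where
\[
K_d(x,x'):=\frac{c_{n,s}}{2\pi}\int_0^{2\pi}\frac{\cos(d\vartheta)}{(2-2y\cdot y'-2rr'\cos\vartheta)^{(n+2s)/2}}\,d\vartheta.
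\]
The expansion of the last factor in powers of $\cos\vartheta$ has positive coefficients. The integrals $\int_0^{2\pi}\cos^j\vartheta\cos(d\vartheta)\,d\vartheta$ are nonnegative, and positive for $j=d$. Hence,
\begin{equation}\label{eq:kernel}
K_d(x,x')\geq C^{-1}(rr')^d.
\end{equation}
Estimating the cosine by $1$, we also get
\begin{equation}\label{eq:upper}
\E(hV)\leq\E(h)+\int e_*h^2.
\end{equation}

\begin{lemma}\label{lem:picone}
Let $p\geq0$ be bounded and radial, and let $aV\in X_1$, $a\geq0$, satisfy
\[
\E(aV,hV)=\int(pa+\ve r^d)h\qquad\forall\,hV\in X_1.
\]
Then $\E(hV)>\int ph^2$ for every $hV\in X_1\smallsetminus\{0\}$.
\end{lemma}

\begin{proof}
Let $h$ be bounded and $\tau>0$. We test with $h^2/(a+\tau)$ and use Picone's inequality $\delta a\;\delta\big(h^2/(a+\tau)\big)\leq(\delta h)^2$. By \eqref{eq:form} and \eqref{eq:kernel},
\[
\int(pa+\ve r^d)\frac{h^2}{a+\tau}\leq\E(hV).
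\]
Letting $\tau\to0$ we see, first with $h=1$, that $a>0$ a.e., and then that
\[
\int ph^2+\ve\int\frac{r^dh^2}a\leq\E(hV).
\]
This extends to all $hV\in X_1$ by truncation.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $U=aV+bY$ be a positive critical point of $J_\ve$. Then,
\begin{enumerate}
\item[(a)] $|U|<1$;
\item[(b)] $\int p\phi^2\leq\E(\phi)+\int e_*\phi^2$ for every $\phi\in H^s(\Sp^n)$;
\item[(c)] for each $r_0\in(0,1)$ there exists $C>0$, independent of $U$ and $\ve$, such that $a\geq C^{-1}\int F\cdot U$ on $\{r\geq r_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): As $U$ has mean zero, $e(U)\geq\ve_0|U|^2$. If $|U|\geq1$ at a maximum point of $|U|$, then $p=0$ there, and \eqref{eq:product} gives $\ve_0|U|^2\leq\ve|U|$. This is impossible because $\ve<\ve_0$.

(b): The radial function $h:=(\overline{\phi^2})^{1/2}$ satisfies $\E(h)\leq\E(\phi)$, by the triangle inequality in $L^2(G)$. Now apply Lemma \ref{lem:picone} and \eqref{eq:upper} to $h$.

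(c): Fix a smooth radial function $0\leq\chi\leq1$ with $\chi=1$ if $r\geq r_0$ and $\chi=0$ if $r\leq r_0/2$. Let $t\geq0$ be the largest number such that $f:=a-t\chi\geq0$. Then $f$ vanishes, to second order, at some point $x_1$ with $r(x_1)\geq r_0/2$. At this point, \eqref{eq:penalized} and \eqref{eq:kernel} yield
\[
-Ct\leq V\cdot L(fV)=-\int K_d(x_1,\cdot)f\leq-C^{-1}\int r^df.
\]
Hence $\int F\cdot U=\int r^da\leq Ct$.
\end{proof}

Next we describe the rescaling. Given $x_j\in\Sp^n$ and $\rho_j\to0$, let $\pi_j$ be as in \eqref{eq:conformal} with $\pi_j(0)=x_j$. For functions $w_j$ on $\Sp^n$ we set $\widehat w_j(\xi):=w_j(\pi_j(\rho_j\xi))$. With $\omega_j:=\omega(\rho_j\,\cdot)$, in these coordinates $dx=\rho_j^n\omega_j^n\,d\xi$ and
\begin{equation}\label{eq:rescale}
K\,dx\,dx'=\rho_j^{n-2s}\,c_{n,s}\frac{(\omega_j(\xi)\omega_j(\xi'))^{(n-2s)/2}}{|\xi-\xi'|^{n+2s}}\,d\xi\,d\xi'.
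\end{equation}
Note that $\omega_j\leq1$ and that $\omega_j\to1$ locally smoothly. By \eqref{eq:conformal}, if the $\widehat w_j$ are uniformly bounded and converge a.e.\ to $w$, then
\begin{equation}\label{eq:limit}
\rho_j^{2s}\,\widehat{Lw_j}\to(-\Delta)^sw
\end{equation}
as distributions, and locally uniformly on any open set on which $\widehat w_j\to w$ in $\mathcal C^2_{loc}$. If $r(x_j)=O(\rho_j)$ then, along a subsequence, $\widehat Y$ converges to a constant $Y_0$ and $\widehat z/\rho_j$ converges to an affine orthogonal projection $\zeta:\R^n\to\mathbb C$, both locally smoothly. Radial functions will also be regarded as functions of $r$.

The following lemma expresses the instability of the vortex. For $s=\frac12$, compare \cite{mp}.

\begin{lemma}\label{lem:unstable}
For each $k\in\mathbb N$ there is a $k$-dimensional space $\mathcal N_k\subset\mathcal C_c^\infty(0,\infty)$ with the following property. Let $\rho_j\to0$, and let $q_j$ be radial functions such that $\rho_j^{2s}q_j(\rho_jt)\to\mu t^{-2s}$ weakly$^*$ in $L^\infty_{loc}(0,\infty)$. Then, setting $\eta_j:=\eta(r/\rho_j)$, the quadratic forms
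\[
\eta\mapsto\rho_j^{2s-2}\Big(\E(\eta_jY)-\int q_j\eta_j^2\Big)
\]
converge to a negative definite form on $\mathcal N_k$. This applies, in particular, to $q_j=e_*$.
\end{lemma}

\begin{proof}
The function $Y\cdot L(\eta_jY)$ is radial, and the integral of a radial function $f$ equals $|\Sp^{n-2}|\int_{|z|<1}f\,(1-|z|^2)^{(n-3)/2}dz$. So, rescaling at a point of $\Sigma$ and using \eqref{eq:limit}, we see that the forms converge to $|\Sp^{n-2}|\,Q_0$, where
\[
Q_0(\eta):=\E_2(\eta(|\cdot|))-\mu\int_{\R^2}|\zeta|^{-2s}\eta(|\zeta|)^2\,d\zeta.
\]
Likewise, \eqref{eq:limit} and \eqref{eq:mu} show that $q_j=e_*=V\cdot LV$ satisfies the hypothesis.

The best constant $\mathsf h$ in the inequality $\E_2(\phi)\geq\mathsf h\int|\zeta|^{-2s}\phi^2$ is $\mathsf h=4^sg(\frac{1-s}2)^2$; see \cite{h}. As $g$ is strictly increasing and $d>1-s$, we have $\mu>\mathsf h$. So the inequality fails with $\mu$ in place of $\mathsf h$. By averaging as in Lemma \ref{lem:positive}(b), and by density, it fails for a radial function in $\mathcal C_c^\infty(\R^2\smallsetminus\{0\})$. Thus $Q_0(\eta)<0$ for some $\eta$. The dilations $R^{s-1}\eta(\cdot/R)$ preserve $Q_0$ and tend weakly to zero in $\dot H^s(\R^2)$ as $R\to\infty$. Hence $k$ of them, with widely separated scales, span a space on which $Q_0$ is negative definite.
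\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
Write $U_j=a_jV+b_jY$ and let $p_j$ be given by \eqref{eq:penalized}. We prove that $(p_j)$ is bounded in $L^\infty$, in three steps. Subsequences are taken without further notice.

\smallskip
\textsc{Claim 1.} \emph{Assume that $p_j(x_j)=\rho_j^{-2s}\to\infty$ and that $\limsup_j\sup_{B_R}\rho_j^{2s}\widehat p_j\leq1$ for every $R$. Then $(\widehat U_j,\rho_j^{2s}\widehat p_j)$ converges to a nontrivial entire solution $(U,p)$ in $\R^n$.}

By Lemma \ref{lem:linear}, $\widehat U_j\to U$ in $\mathcal C^\sigma_{loc}$. Moreover, $\rho_j^{2s}\widehat p_j\to p$ locally weakly$^*$, $0\leq p\leq1$, and $(-\Delta)^sU=pU$ by \eqref{eq:limit}. Let $\lambda:=\lim\rho_j^{2s}/\ve_j$. As $W'$ is bounded on $[0,1]$, we have $\lambda\in(0,\infty]$. If $\lambda<\infty$, then $p=-\lambda W'(|U|^2)$ and $p(0)=1$, so the claim holds.

If $\lambda=\infty$, then $|U|\equiv1$ and $p=e(U)$. Suppose that $p\equiv0$. Then $U$ is constant, and \eqref{eq:rescale} shows that $\rho_j^{2s}\,\widehat{e(U_j)}\to0$ locally uniformly. Set $f_j:=1-|U_j|^2\in(0,1]$, so that $\widehat f_j\to0$ locally uniformly. Fix $\tau>0$, $R>2$ and $\psi\in\mathcal C_c^\infty(B_1)$ with $0\leq\psi\leq1=\psi(0)$. For large $j$, the maximum of $\widehat f_j+\tau\psi$ over $\overline B_R$ is attained at a point $\xi_j\in B_1$. By \eqref{eq:rescale},
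\[
\rho_j^{2s}\,\widehat{Lf_j}(\xi_j)\geq-C(\tau+R^{-2s}).
\]
Also $\widehat f_j(\xi_j)\geq\widehat f_j(0)$, so $\rho_j^{2s}\widehat p_j(\xi_j)\geq1$ by the convexity of $W$. But \eqref{eq:product} gives
\[
\tfrac12Lf_j=e(U_j)-p_j|U_j|^2-\ve_jF\cdot U_j,
\]
whence $\rho_j^{2s}\,\widehat{Lf_j}(\xi_j)\leq-2+o(1)$. For small $\tau$ and large $R$ this is a contradiction.

\smallskip
\textsc{Claim 2.} \emph{There exists $C>0$ such that $p_j\leq Cr^{-2s}$ for all $j$.}

Otherwise, let $x_j$ be a maximum point of $r^{2s}p_j$ and set $\rho_j:=p_j(x_j)^{-1/2s}$. Then $r(x_j)/\rho_j\to\infty$, and Claim 1 yields a nontrivial entire solution $(U,p)$.

If $r(x_j)$ stays away from zero, $\widehat V$ converges to a constant $\nu$, and Lemma \ref{lem:positive}(c) gives $\inf U\cdot\nu>0$. This contradicts Lemma \ref{lem:hemisphere}.

If $r(x_j)\to0$, then $\widehat V$ and $\widehat Y$ converge to constants, and $(\widehat r-r(x_j))/\rho_j$ converges in $\mathcal C^1_{loc}$ to a nonzero linear function. Since $a_j$ and $b_j$ are radial, $U$ depends on only one coordinate. Furthermore, $\rho_j^{2s}\widehat e_*\to0$ locally uniformly, so Lemma \ref{lem:positive}(b) and \eqref{eq:rescale} imply \eqref{eq:stable}. This contradicts Lemma \ref{lem:line}.

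\smallskip
\textsc{Claim 3.} \emph{The sequence $(p_j)$ is bounded in $L^\infty$.}

Otherwise, we apply Claim 1 at a maximum point $x_j$ of $p_j$. By Claim 2, $r(x_j)=O(\rho_j)$. So the limit depends only on $\zeta$ and satisfies the assumptions of Lemma \ref{lem:plane}. We replace $\rho_j$ by $R_{i_j}\rho_j$, where $i_j\to\infty$ slowly enough. For these new scales, $\rho_j\to0$ and
\[
a_j(\rho_jt)\to1,\qquad b_j(\rho_jt)\to0
\]
locally uniformly in $(0,\infty)$. By Claim 2 and Lemma \ref{lem:linear}, the convergence holds in $\mathcal C^\sigma_{loc}$. Rescaling \eqref{eq:penalized} at a point of $\Sigma$, and using Claim 2, \eqref{eq:limit} and \eqref{eq:mu}, we see that $q_j=p_j$ satisfies the hypothesis of Lemma \ref{lem:unstable}.

Choose $k$ larger than the indices of all $U_j$. For $\eta\in\mathcal N_k$ and large $j$, set
\[
\Phi_j:=\eta_jY-w_j\in X,\qquad w_j:=\eta_j\frac{b_j}{a_j}V.
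\]
The support of $w_j$ has measure $O(\rho_j^2)$, and $|\delta w_j|\leq o(1)\min\{1,(|x-x'|/\rho_j)^\sigma\}$. Hence $\E(w_j)=o(\rho_j^{2-2s})$, uniformly for $\eta$ in bounded subsets of $\mathcal N_k$. As $U_j\cdot\Phi_j=0$, formula \eqref{eq:hessian} gives
\[
\tfrac12J_{\ve_j}''(U_j)[\Phi_j,\Phi_j]\leq\E(\eta_jY)-\int p_j\eta_j^2+o(\rho_j^{2-2s}).
\]
By Lemma \ref{lem:unstable}, the index of $U_j$ is at least $k$ for large $j$. This contradiction proves Claim 3.

\smallskip
Lemma \ref{lem:linear} now shows that $U_j\to u=aV+bY$ in $\mathcal C^\sigma$, and therefore in $H^s$. Since $W'(|U_j|^2)=-\ve_jp_j\to0$, we have $|u|=1$. Moreover, $Lu=pu$, where $p$ is a weak$^*$ limit of $(p_j)$. So $u$ is a smooth $s$-harmonic map by Lemma \ref{lem:smooth}, and $a>0$ outside $\Sigma$ by Lemma \ref{lem:positive}(c).
\end{proof}

\section{A variational principle for positive critical points}\label{sec:vp}

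In this section we prove Theorem \ref{thm:vp}. Formula \eqref{eq:form} allows us to adapt the arguments of \cite[Sections 3 and 4]{z}, and we give the details. We first eliminate the component in $X_1$.

\begin{lemma}\label{lem:reduction}
For each $Z\in X_2$ the functional $J_\ve(\,\cdot+Z)$ has a unique minimizer $a_ZV$ in $X_1$, and $a_Z\geq0$. The functional
\[
I_\ve(Z):=J_\ve(a_ZV+Z),\qquad Z\in X_2,
\]
is even, bounded below and of class $\mathcal C^2$. It satisfies the Palais--Smale condition and its Hessians are Fredholm. If $Z$ is a critical point of $I_\ve$, then $a_ZV+Z$ is a positive critical point of $J_\ve$ with the same index.
\end{lemma}

\begin{proof}
A minimizer $aV$ exists by the direct method. By \eqref{eq:form} and \eqref{eq:kernel}, replacing $a$ by $|a|$ does not increase $\E$, and it strictly decreases the term $-2\ve\int r^da$ unless $a\geq0$. So $a\geq0$, and Lemma \ref{lem:picone} applies with $p:=-\ve^{-1}W'(a^2+|Z|^2)$. The convexity of $W$ and the Euler--Lagrange equation give
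\[
J_\ve((a+h)V+Z)-J_\ve(aV+Z)\geq\E(hV)-\int ph^2>0\qquad\text{if }h\neq0.
\]
Thus the minimizer is unique. By \eqref{eq:hessian}, the restriction of $J_\ve''(aV+Z)$ to $X_1$ is positive definite. Being a compact perturbation of $2\E$, it is invertible.

If $Z_i\to Z$, every weak limit point of $(a_{Z_i}V)$ minimizes $J_\ve(\,\cdot+Z)$, and the Euler--Lagrange equation makes the convergence strong. So $Z\mapsto a_ZV$ is continuous and, by the implicit function theorem, of class $\mathcal C^1$. Since $I_\ve'(Z)$ is the restriction of $J_\ve'(a_ZV+Z)$ to $X_2$, the functional $I_\ve$ is of class $\mathcal C^2$. It is even and coercive, and its gradient and Hessian are compact perturbations of twice the identity. This gives the Palais--Smale and Fredholm properties. Finally, $X$ is the $J_\ve''$-orthogonal sum of $X_1$ and the tangent space to the graph of $Z\mapsto a_ZV$, on which $J_\ve''$ induces $I_\ve''$. So the indices agree.
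\end{proof}

For an even functional $I$ on an infinite dimensional Hilbert space $\mathcal X$, define
\[
\ell_k(I):=\inf\Big\{\max_{\Sp^{k-1}}I\circ\gamma:\ \gamma\in\mathcal C^0(\Sp^{k-1},\mathcal X)\text{ is odd}\Big\}.
\]
We use the standard index estimate for min-max critical points.

\begin{theorem}\label{thm:index}
Let $I\in\mathcal C^2(\mathcal X)$ be even, satisfy the Palais--Smale condition and have Fredholm Hessians. If $-\infty<\ell_k(I)<I(0)$, then $I$ has a critical point at the level $\ell_k(I)$ whose Morse index is at most $k-1$.
\end{theorem}

\begin{proof}
This is the estimate for homotopic families of dimension $k-1$; see \cite{ls} and \cite[Chapter 10]{g}. The assumption $\ell_k(I)<I(0)$ ensures that the antipodal action is free on the sublevel sets involved.
\end{proof}

Set $\ell_{k,\ve}:=\ell_k(I_\ve)$.

\begin{lemma}\label{lem:levels}
The following statements hold.
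\begin{enumerate}
\item[(a)] For each $k$ there exists $\gamma_k>0$ such that $\ell_{k,\ve}\leq\E(V)-\gamma_k$ for all $\ve$.
\item[(b)] $\liminf_{\ve\to0}I_\ve(0)\geq\E(V)$.
\item[(c)] If $k_j\to\infty$ and $\ve_j\to0$, then $\ell_{k_j,\ve_j}\to\E(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): By Lemma \ref{lem:unstable}, the form $\E(bY)-\int e_*b^2$ is negative definite on a $k$-dimensional space of smooth radial functions supported in $\{0<r<1\}$. For small $b$ in this space set $a:=\sqrt{1-b^2}$. Then \eqref{eq:upper} gives
\[
I_\ve(bY)\leq\E(aV+bY)\leq\E(V)+\E(bY)-\int e_*b^2+\E(a).
\]
As $\E(a)=O(\|b\|^4)$, it suffices to let $b$ range over a small sphere.

(b) and (c): We first show that
\begin{equation}\label{eq:liminf}
\liminf I_{\ve_j}(Z_j)\geq\E(V)\qquad\text{if }\ve_j\to0\text{ and }Z_j\to0\text{ in }L^2.
\end{equation}
We may assume that the values $I_{\ve_j}(Z_j)$ are bounded above. Then $a_{Z_j}V+Z_j$ converges, along a subsequence, weakly in $X$ and a.e.\ to some $aV$. The penalization forces $W(a^2)=0$, i.e., $a^2\geq1$. By lower semicontinuity and \eqref{eq:form}, the lower limit is at least $\E(aV)\geq\int e_*a^2\geq\E(V)$.

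Taking $Z_j=0$ gives (b). For (c), fix an orthonormal basis of $X_2$ and choose odd maps on $\Sp^{k_j-1}$ along which $I_{\ve_j}\leq\ell_{k_j,\ve_j}+1/j$. By the Borsuk--Ulam theorem, the image of the $j$-th map contains a point $Z_j$ orthogonal to the first $k_j-1$ basis vectors. The sequence $(Z_j)$ is bounded by (a), so it tends to zero weakly in $X_2$ and strongly in $L^2$. Now (c) follows from \eqref{eq:liminf} and (a).
\end{proof}

\begin{lemma}\label{lem:vortex}
If $\ve_j\to0$ and $U_j$ are positive critical points of $J_{\ve_j}$ such that $J_{\ve_j}(U_j)\to\E(V)$, then $U_j\to V$ in $L^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:picone}, the form $Q_j(h):=\E(hV)-\int p_jh^2$ is nonnegative on radial functions. In particular, $\int p_j\leq\E(V)$. Testing \eqref{eq:penalized} with $U_j$, and using \eqref{eq:W}, we obtain
\[
\E(U_j)=\int p_j|U_j|^2+\ve_j\int F\cdot U_j,\qquad\frac1{\ve_j}\int W(|U_j|^2)\leq\int p_j(1-|U_j|^2).
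\]
So a subsequence of $(U_j)$ converges weakly in $X$, in $L^2$ and a.e.\ to a map $U=aV+bY$ with $a\geq0$ and $|U|=1$. As $F\cdot U_j\geq0$, we also get $J_{\ve_j}(U_j)\leq\int p_j$. Hence,
\[
0\leq Q_j(1)\leq\E(V)-J_{\ve_j}(U_j)\to0.
\]
By \eqref{eq:form} and the Cauchy--Schwarz inequality,
\[
\Big|\int(e_*-p_j)h\Big|^2=|Q_j(1,h)|^2\leq Q_j(1)\,\E(hV).
\]
We apply this to $h=U_j\cdot\Phi$, where $\Phi\in X$ is smooth. These functions are radial and bounded in $H^s$, so we may pass to the limit in \eqref{eq:penalized} and obtain
\[
\E(U,\Phi)=\int e_*U\cdot\Phi.
\]
By density and Hardy's inequality, this holds for all $\Phi\in X$. The choice $\Phi=aV$, together with \eqref{eq:form} and \eqref{eq:kernel}, shows that $a$ is constant. Since $\Pi$ commutes with $L$, we also have $LU=e_*U$, and Lemma \ref{lem:linear} shows that $U$ is continuous outside $\Sigma$. As $\varphi$ has mean zero, the continuous map $bY$ vanishes on $\{y=0\}$. But $|bY|^2=1-a^2$ is constant. So $b=0$ and $U=V$.
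\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vp}]
By Lemma \ref{lem:levels}(a) and (b), there exists $\bar\ve_k\leq\min\{\ve_0,1/k\}$ such that $\ell_{k,\ve}\leq\E(V)-\gamma_k<I_\ve(0)$ for all $\ve\in(0,\bar\ve_k)$. Theorem \ref{thm:index} and Lemma \ref{lem:reduction} yield a positive critical point $U_{k,\ve}$ of $J_\ve$ at the level $\ell_{k,\ve}$, of index at most $k-1$. If $k_j\to\infty$ and $\ve_j<\bar\ve_{k_j}$, then $U_{k_j,\ve_j}\to V$ in $L^2$ by Lemmas \ref{lem:levels}(c) and \ref{lem:vortex}. This proves the last assertion of the theorem.
\end{proof}

\end{document}
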